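\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\OG}{\mathrm O}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Mb}{\overline M}
\newcommand{\Xb}{\overline X}
\newcommand{\Yb}{\overline Y}
\newcommand{\Zb}{\overline Z}
\newcommand{\Rt}{\widetilde R}
\newcommand{\Pt}{\widetilde\Phi}
\newcommand{\ve}{\varepsilon}
\newcommand{\Cy}{\mathsf C}
\newcommand{\Di}{\mathsf D}
\newcommand{\Qu}{\mathsf Q}
\newcommand{\gen}[1]{\langle #1\rangle}

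\begin{document}
\title[Equisingular families of Enriques surfaces]
{Equisingular families of Enriques surfaces with rational double points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the singular complex Enriques surfaces with rational double points
form exactly $265$ equisingular deformation classes, and that these classes are
also their homeomorphism types. We determine the fundamental groups of the smooth
loci: exactly $37$ finite groups and $3$ infinite groups occur.
\end{abstract}
\maketitle

\section{Introduction}
All surfaces in this paper are complex.

Shimada~\cite{S} classified the configurations of rational double points on
Enriques surfaces up to a lattice-theoretic relation called strong equivalence.
This relation takes into account a sublattice of the cohomology of the $K3$
cover. It ignores the embedding of that sublattice and the orientation of the
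period. For plane sextics and for quartic surfaces, such data can split a lattice
type into several equisingular families~\cite{AD,GA}. We show that this never
happens for Enriques surfaces, so that Shimada's list is both the deformation
classification and the topological classification.

An \emph{RDP-Enriques surface} $(Y,\rho)$ consists of an Enriques surface $Y$ and
the contraction $\rho\colon Y\to\Yb$ of an ADE-configuration
$\Phi=\{C_1,\dots,C_n\}$ of smooth rational curves. Let $\pi\colon X\to Y$ be the
$K3$ cover, $\ve$ its covering involution, and $\Pt$ the set of the $2n$ curves
lying over $\Phi$. We write $L$ for the numerical Picard lattice of $Y$ and
$\PP_Y$ for its positive cone. Let $M\subset H^2(X,\Z)$ be spanned by $\pi^*L$ and
$\Pt$, let $\Mb$ be its primitive closure, and put $Q:=\Mb/M$. Objects attached to
a second surface $(Y',\rho')$ carry a prime.

\begin{definition}
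(1) Following~\cite{S}, we call $(Y,\rho)$ and $(Y',\rho')$ \emph{strongly
equivalent} if some isometry $\Mb\to\Mb'$ induces an isometry $L\to L'$ that takes
$\PP_Y$ to $\PP_{Y'}$ and $\Phi$ to $\Phi'$.

(2) An \emph{equisingular family} is a smooth proper family of Enriques surfaces
over a connected complex manifold, together with $n$ divisors that are
$\mathbb P^1$-bundles over the base and cut out an ADE-configuration on each fiber.
\emph{Deformation equivalence} is the equivalence relation generated by being
fibers of one equisingular family.
\end{definition}

By~\cite[Theorem~1.7]{S}, the number of strong equivalence classes with $n\ge1$ is
$265$. They are listed in~\cite[Table~1.1]{S}, and ``No.~$k$'' always refers to a
row of that table. Our first result is the following.

\begin{theorem}\label{thm:main}
For RDP-Enriques surfaces $(Y,\rho)$ and $(Y',\rho')$, the following are equivalent:
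\begin{enumerate}[{\rm (i)}]
\item they are strongly equivalent;
\item they are deformation equivalent;
\item the pairs $(Y,\bigcup C_i)$ and $(Y',\bigcup C'_i)$ are diffeomorphic;
\item the surfaces $\Yb$ and $\Yb'$ are homeomorphic.
\end{enumerate}
In particular, for $n\ge1$ there are exactly $265$ deformation classes and exactly
$265$ homeomorphism types.
\end{theorem}

Since $\Mb$ consists of algebraic classes, we obtain:

\begin{corollary}
The conjugate of an RDP-Enriques surface by any automorphism of the field $\C$ is
deformation equivalent to the original surface.
\end{corollary}

We next consider the topology of each class. Let $Y^\circ$ and $X^\circ$ be the
complements of the curves of $\Phi$ and $\Pt$, and put
$$
\Pi:=\pi_1(Y^\circ),\qquad G:=\pi_1(X^\circ),\qquad [\Pi:G]=2.
$$
The relation between $\Pi$ and strong equivalence was left open in~\cite{S}. Let
$\Rt$ be the lattice spanned by $\Pt$, and $J$ the torsion subgroup of $\Mb/\Rt$.
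Let $A^\pm\subset J$ be the subgroup on which $\ve$ acts as $\pm1$. We will see
that $Q$ is naturally a subgroup of $A^-$.

We write $\Cy_m$, $\Di_m$ and $\Qu_8$ for the cyclic, dihedral and quaternion
groups of the indicated order. We put $\OO:=\Z[\zeta]/4\Z[\zeta]$, where $\zeta$ is
a primitive cube root of unity; the unit $\sqrt{-3}=1+2\zeta$ of $\OO$ has order
$2$. Finally, we define four groups with generators $a,b,t$ by the relations
\begin{align*}
P_{32}^{\pm}&: \quad a^4=b^2=[a,b]=1,\quad tat^{-1}=ab,\quad tbt^{-1}=a^2b,\\
P_{64}^{\pm}&: \quad a^4=b^4=[a,b]=1,\quad tat^{-1}=b,\quad tbt^{-1}=ab^2,
\end{align*}
together with $t^4=1$ in $P^+_{32}$ and $P^+_{64}$, $t^4=a^2$ in $P^-_{32}$, and
$t^4=a^2b^2$ in $P^-_{64}$.

\begin{theorem}\label{thm:pi}
{\rm (1)} The group $\Pi$ is infinite exactly for Nos.~$87$, $88$ and $152$. These
give the three crystallographic groups of Section~\ref{subsec:infinite}.

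{\rm (2)} The group $G$ is finite and non-abelian exactly for the $13$ classes in
Table~\ref{table:pi}, and $\Pi$ is as shown there.

{\rm (3)} For the remaining $249$ classes, $G=\Hom(J,\Q/\Z)$. The group $\Pi$ is
generated by $G$ and an element $t$ acting on $G$ as $\ve$, where $t^2$ may be taken
to be any character of $J$ whose restriction to $A^-$ has kernel $Q$. The groups
obtained in this way are exactly the following $28$:
\begin{itemize}
\item the $16$ groups of even order at most $12$ other than $\mathfrak A_4$;
\item the $9$ groups of order $16$ that contain $\Cy_4\times\Cy_2$;
\item $\Cy_6\times\Cy_3$, $\mathfrak S_3\times\Cy_3$ and $\OO\rtimes\gen{\sqrt{-3}}$.
\end{itemize}
\end{theorem}

\begin{table}[ht]
$$
\begin{array}{lllr}
\text{No.}&\text{type of }\Phi&\Pi&|\Pi|\\ \hline
91,155,158&4A_1+A_4,\ \ 2A_1+A_3+A_4,\ \ 2A_1+D_7&\Cy_5\rtimes\Cy_4&20\\
98,164&2A_1+3A_2,\ \ A_1+A_2+E_6&\mathfrak A_4\times\Cy_2&24\\
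90,153&5A_1+A_3,\ \ 3A_1+D_6&P_{32}^+&32\\
170&A_1+2D_4&P_{32}^-&32\\
154&2A_1+A_2+A_5&\mathfrak A_4\times\Cy_4&48\\
156&2A_1+A_3+D_4\ \text{(two classes)}&P_{64}^+,\ P_{64}^-&64\\
161&A_1+A_2+2A_3&\Cy_3^2\rtimes\Cy_8&72\\
173&3A_2+A_3&\OO\rtimes\gen{\zeta,\sqrt{-3}}&96
\end{array}
$$
\caption{The classes with finite non-abelian $G$ (all actions are faithful)}
\label{table:pi}
\end{table}

\begin{example}
For $7A_1$, the group $\Pi$ is $\Cy_2^2\rtimes\Cy_4$ (No.~48) or
$\Cy_4\times\Cy_2^2$ (No.~49). The group $\Cy_2^4$ was left undecided in~\cite{KZ},
and was expected in~\cite{S} not to occur for $7A_1$. It occurs for no
configuration at all.
\end{example}

Several special cases were known. Keum and Zhang~\cite{KZ} studied $\Pi$ for the
types $cA_{p-1}$ with $p$ prime. Rams and Sch\"utt~\cite{RS} described the families
and the groups for $4A_2$, and Mendes Lopes and Pardini~\cite{MP} described the
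surfaces with eight nodes. For $n=9$, Sch\"utt~\cite{Sch} parametrized the Enriques
surfaces that support a given root type and counted the components of their
moduli. Brandhorst and Shimada~\cite{BS} studied the automorphisms of the generic
surfaces with $Q=0$. The finite groups $\Pi$ act on $K3$ surfaces, and such actions
in general were classified by computer in~\cite{BH}.

Our proof of Theorem~\ref{thm:main} uses the spinor norm method of Miranda and
Morrison~\cite{MM}, as do~\cite{AD,GA}. We take the table of~\cite{S} as given, and
for Theorem~\ref{thm:pi} also the table of Xiao~\cite{X}. No further machine
computation is needed.

The plan is as follows. Section~\ref{sec:prelim} describes $\Mb$ by means of the
anti-invariant lattice. In Section~\ref{sec:ext}, we extend isometries of $\Mb$ to
the $K3$ lattice. Theorem~\ref{thm:main} is proved in Section~\ref{sec:geom}, and
Theorem~\ref{thm:pi} in Section~\ref{sec:pi}.

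\section{Preliminaries}\label{sec:prelim}
Root lattices are negative-definite, $U$ is the hyperbolic plane, and
$L_{10}:=U\oplus E_8$. For a lattice $S$, we put $S_p:=S\otimes\Z_p$, and
$\ell_p(S)$ denotes the minimal number of generators of $S_p^\vee/S_p$. This number
does not increase when $S$ is replaced by an overlattice.

\subsection{The anti-invariant lattice}
Let $H:=H^2(X,\Z)$, with intersection form $\gen{\ ,\ }$. We have
$H\cong L_{10}\oplus L_{10}\oplus U$ with $\ve(a,b,c)=(b,a,-c)$;
see~\cite[Chapter~VIII]{BHPV}. We put
$$
N:=\ker(1+\ve),\qquad N^0:=(1-\ve)H .
$$
As in~\cite{A}, it is convenient to rescale: on $N\otimes\Q$ we write
$x\cdot y:=\gen{x,y}/2$. The form of $L$ is also written with a dot. For the dot
product, $N^0\cong L_{10}\oplus U(2)$, and $N$ is the dual of $N^0$. For $x\in N$,
the number $x\cdot x$ is an integer whose parity depends only on the coset $x+N^0$.
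One of the three non-zero cosets is odd. Each of the two even ones forms, together
with $N^0$, an even unimodular lattice. Moreover
\begin{equation}\label{eq:H}
H=\{(\pi^*a+d)/2\mid a\in L,\ d\in N^0,\ \gamma(d)=a\bmod 2L\},
\end{equation}
where $\gamma\colon N^0/2N\to L/2L$ is an isometry for the quadratic forms
$q(x):=x\cdot x/2\bmod 2$.

\subsection{Three overlattices of a root lattice}
Let $R\subset L$ be the span of $\Phi$. Label the curves $C_{i,1},C_{i,2}$ over $C_i$
so that every $C_{i,1}$ is disjoint from every $C_{j,2}$. Then
$\phi(C_i):=C_{i,1}-C_{i,2}$ defines an embedding $\phi\colon R\to N^0$ preserving
the dot product, with $\gamma\phi(r)=r\bmod 2L$. Inside $R\otimes\Q$, we put
$$
R^+:=(R\otimes\Q)\cap L,\qquad R^-:=\phi^{-1}(N),\qquad R^0:=\phi^{-1}(N^0).
$$
The rows of~\cite[Table~1.1]{S} are indexed by the types of $R$ and $R^+$, and these
types determine $\Phi\subset L$ up to isometry~\cite[Theorem~1.3]{S}.
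By~\eqref{eq:H},
\begin{equation}\label{eq:M}
\Mb=\{(\pi^*a+\phi(x))/2\mid a\in L,\ x\in R^0,\ \gamma\phi(x)=a\bmod 2L\},
\end{equation}
and $M$ is given by the same formula with $x\in R$. Hence $Q=R^0/R$. The group $J$
is a subgroup of $(R^\vee/R)^2$, and $\ve$ exchanges the two factors. Since
$(x,x)=\pi^*x$ and $(x,-x)=\phi(x)$, we can identify $A^\pm$ with $R^\pm/R$. Writing
$[2]$ for the $2$-torsion subgroup, we obtain
\begin{gather}
A^+[2]=A^-[2],\label{eq:two}\\
J/A^+\cong(1-\ve)J=\{x\in Q\mid\gamma\phi(x)\in R^+\bmod 2L\}.\label{eq:J}
\end{gather}
In particular, $|J|\le|A^+||Q|$. A root of $H$ in $\Rt\otimes\Q$ is, up to sign, the
class of an effective divisor contracted by $\rho\pi$. Therefore
\begin{equation}\label{eq:roots}
\text{every root of $H$ in $\Rt\otimes\Q$ belongs to $\Rt$.}
\end{equation}

\begin{lemma}\label{lem:even}
The lattice $R^-$ is even, except possibly for No.~$152$.
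\end{lemma}
\begin{proof}
Otherwise $A^-$ has an element of $2$-power order whose representatives have odd
square. By~\eqref{eq:two}, its order is at least $4$. Let $x$ be a shortest
representative. By~\eqref{eq:roots} we have $x\cdot x\ne-1$, so $-x\cdot x\ge3$.

A component of $R$ on which $x$ has order at most $2$ contributes to $-x\cdot x$ an
element of $\frac12\Z$. This contribution is at most half the rank, with equality
only for $A_1$. The possible contributions of the other components are $3/4$ for
$A_3$, $m/4$ for $D_m$ with $m$ odd, and $7/8$, $3/2$, $15/8$ for $A_7$. As $n\le9$
and the total is an integer, these other components form $2A_3$, $A_3+D_5$ or
$A_7$, and contribute $3/2$, $2$ or $3/2$, respectively. So $-x\cdot x\ge3$ forces
$R=3A_1+2A_3$, which is No.~152.
\end{proof}

\subsection{Admissible isometries}\label{subsec:adm}
We orient the maximal positive subspaces of $H\otimes\mathbb R$ by
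$(\mathrm{Re}\,\omega,\mathrm{Im}\,\omega,h)$, where $\omega$ is the holomorphic
$2$-form and $h$ is ample. An isometry $\mu\colon\Mb\to\Mb'$ is \emph{admissible} if
it commutes with the involutions and takes $\Rt$ to $\Rt'$ and $\PP_Y$ to
$\PP_{Y'}$. An admissible isometry $\Mb\to\Mb$ is called a \emph{symmetry}.

An isometry that gives a strong equivalence is admissible~\cite[Lemma~1.6]{S}.
Conversely, let $\mu$ be admissible. A unique element $w$ of the Weyl group of
$\Rt'$ takes $\mu(\Pt)$ to $\Pt'$. By uniqueness it commutes with $\ve'$, and so
$w\mu$ gives a strong equivalence. Note that $w$ acts on $H'$ and preserves the
orientation.

\section{Extension of isometries}\label{sec:ext}
This section is devoted to the following result.

\begin{theorem}\label{thm:ext}
For every admissible isometry $\mu\colon\Mb\to\Mb'$, there is a symmetry $\sigma$
such that $\mu\sigma$ extends to an orientation-preserving isometry $H\to H'$.
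\end{theorem}

\subsection{Reduction to spinor norms}
Let $T$ be the orthogonal complement of $\Mb$ in $H$, that is, of $\phi(R)$ in $N$.
Its signature is $(2,10-n)$, so it is indefinite of rank at least $3$. For an
isometry $g$ of $H\otimes\Q$ or $H\otimes\Q_p$, we put
$\theta(g):=(\det g,\mathrm{spin}\,g)$. The spinor norm is normalized by
$\theta(s_v)=(-1,-\gen{v,v}/2)$ for the reflection $s_v$ in $v$. A rational isometry
then preserves the orientation if and only if its spinor norm is positive.

We use two facts on the even unimodular lattice $H_p$; see~\cite[\S4]{K}. Every
isometry between primitive sublattices extends to $H_p$. The group $\OG(H_p)$ is
generated by the $s_v$ with $\gen{v,v}/2$ a unit, so that $\theta$ maps it to
$$
\Gamma_p:=\{\pm1\}\times\Z_p^\times/(\Z_p^\times)^2 .
$$
Let $\Sigma\subset\prod_p\Gamma_p$ be the group of all $(\theta(g_p))_p$, where the
$g_p\in\OG(H_p)$ extend one and the same symmetry. It contains $\prod_p\Sigma_p$,
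where $\Sigma_p$ is the image of the pointwise stabilizer of $\Mb$ in $\OG(H_p)$.
This stabilizer is the group of isometries of $T_p$ that act trivially on
$T_p^\vee/T_p$. Let $\delta$ be the element with component $(-1,1)$ at every $p$.

\begin{proposition}\label{prop:Sigma}
The group $\prod_p\Gamma_p$ is generated by $\Sigma$ and $\delta$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:ext}, assuming Proposition~\ref{prop:Sigma}]
Identify $H'$ with $H$ by an orientation-preserving isometry. The map $\mu$ extends
to each $H_p$. By the proposition, there are a symmetry $\sigma$, a sign $d$, and
extensions $g_p\in\OG(H_p)$ of $\mu\sigma$ with $\theta(g_p)=(d,1)$ for all $p$.

By Witt's theorem, $\mu\sigma$ has an extension $g_0\in\OG(H\otimes\Q)$. Since
$\theta$ maps $\OG(T\otimes\Q)$ onto $\{\pm1\}\times\Q^\times/(\Q^\times)^2$
\cite[101:8]{OM}, we can assume that $\theta(g_0)=(d,1)$. Then $g_0^{-1}g_p$ lies in
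the kernel of $\theta$ on $\OG(T\otimes\Q_p)$, and it preserves $H_p$ for almost all
$p$. The strong approximation theorem~\cite[104:4]{OM} gives $k\in\OG(T\otimes\Q)$
with trivial $\theta(k)$ such that $k^{-1}g_0^{-1}g_p$ preserves $H_p$ for all $p$.
Thus $g_0k$ preserves $H$, extends $\mu\sigma$, and has spinor norm $1$.
\end{proof}

\begin{lemma}\label{lem:binary}
Let $B$ be an even unimodular $\Z_p$-lattice of rank $2$. Suppose that $B(p^k)$ is
an orthogonal summand of $T_p$ for the form $\gen{\ ,\ }$. If $k=0$, then
$\Sigma_p=\Gamma_p$. If $p=2$ and $k\ge1$, then $(1,c)\in\Sigma_2$ for all
$c\equiv1\bmod 2^k$.
\end{lemma}
\begin{proof}
If $k=0$, then $\gen{v,v}/2$ takes every unit value on $B$, and we use the
reflections $s_v$. For $p=2$, the lattice $B$ is the ring $\Z_2\times\Z_2$ or
$\Z_2[\zeta]$ with its norm form. Choose $z\equiv1\bmod2^k$ of norm $c$.
Multiplication by $z/\bar z$ is trivial on the discriminant group of $B(2^k)$, and
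its image under $\theta$ is $(1,c)$.
\end{proof}

\subsection{Odd primes}
\begin{lemma}\label{lem:odd}
Let $p$ be odd. Then $\Sigma_p=\Gamma_p$, unless $Q=0$ and either $p=3$ and the row
is one of Nos.~$98$, $124$, $125$, $154$, $164$, $173$, $174$, or $p=5$ and the row
is No.~$167$. In these cases, some element of $\Sigma$ has non-square spinor norm at
$p$. For No.~$154$, there is also an element of $\Sigma$ with determinant $1$ at $2$
and with component $(-1,1)$ at $3$.
\end{lemma}
\begin{proof}
We have $H_p=\pi^*L_p\oplus N_p$, and $T_p$ is the complement of the primitive
sublattice $\phi(R^0)_p$ of the unimodular lattice $N_p$. So the unimodular Jordan
component of $T_p$ has rank $12-n-\ell_p(R^0)$. By Lemma~\ref{lem:binary}, we can
assume that $\ell_p(R^0)>10-n$. Since $\ell_p(R^+)\le10-n$, the prime $p$ divides
$|A^+|$. Among the realized rows with $p\mid|A^+|$, those with $\ell_p(R)>10-n$ are
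the ones in the statement. Only Nos.~124 and~174 among them allow $Q\ne0$, and then
$Q=\Z/3\Z$ and $\ell_3(R^0)=10-n$.

So let $Q=0$. Suppose that $w\in\OG(L)$ preserves $\PP_Y$ and $R$, that
$\tau\in\OG(R)$, and that $w(r)\equiv\tau(r)\bmod2R$ for all $r\in R$.
By~\eqref{eq:M}, the map $(w,\tau)$ acting by $w$ on $\pi^*L$ and by $\tau$ on
$\phi(R)$ is a symmetry.

In all cases except Nos.~124 and~173, there is a product $w$ of an odd number of
reflections in roots of $L$ that acts as $\pm1$ on each component of $R$. For
Nos.~98, 154, 164 and~167, we take the reflection in a component $A_1$. For No.~125,
where $L=R^+\oplus U$, we take the reflection in a root of $U$. For No.~174, where
$R^+=A_2+E_7$, we take the element $-1$ of the Weyl group of $E_7$. The symmetry
$(w,1)$ extends to $H_p$ by the identity on $N_p$. This extension has
$\theta=(-1,2)$, and $2$ is not a square modulo $3$ or $5$.

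Now let $p=3$, and let $r_1,r_2$ be the basis of a component $A_2$ of $R$. The vector
$v:=\phi(r_1-r_2)$ has $\gen{v,v}=-12$, and $v/3$ pairs integrally with $\phi(R)$.
Since $\phi(R)_3$ is primitive in $N_3$, there is $y\in T_3$ with $(v+y)/3\in N_3$.
We have $\gen{y,y}\equiv12\bmod9$. After multiplying $y$ by a unit congruent to $1$
modulo $3$, we have $\gen{y,y}=12$. The vectors $\phi(r_1)$, $\phi(r_2)$, $(v+y)/3$
span a unimodular summand $V$ of $N_3$, orthogonal to the other components of
$\phi(R)$. The space $V\otimes\Q_3$ has an orthogonal basis with squares
$-4,-12,12$.

For No.~154, let $\tau$ be $-1$ on the component $A_2$ and $1$ on the others. At $3$,
we extend $(1,\tau)$ by $-1$ on $V$ and $1$ on $V^\perp$, which gives
$\theta=(-1,-72)=(-1,1)$. At $2$, we extend it by the identity on $T$. This has
determinant $1$, and it preserves $H_2$ by~\eqref{eq:H}, because $\phi(A_2)$ is a
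unimodular summand of $N^0$ over $\Z_2$.

For Nos.~124 and~173, the lattice $R^+$ has a component $E_6$ containing three
components $A_2$ of $R$. They are obtained by deleting the central vertex of an
extended Dynkin diagram of $E_6$. The diagram automorphism $\tau$ of $E_6$ exchanges
two of them and fixes the third pointwise, and $w:=-\tau$ is an element of
determinant $1$ of the Weyl group of $E_6$. We extend $\tau$ and $w$ by the identity
on $E_6^\perp$. Construct $V$ for the first $A_2$, and then construct $V'$ for the
second $A_2$ inside $V^\perp$. The symmetry $(w,\tau)$ extends to $H_3$ by exchanging
$V$ and $V'$. The exchange is the product of reflections in orthogonal vectors with
squares $-8,-24,24$, and $w$ has trivial $\theta$. Hence $\theta=(-1,-1)$, and $-1$
is not a square modulo~$3$.
\end{proof}

\subsection{The prime $2$}
Let $\Gamma_2^+\subset\Gamma_2$ be the subgroup of elements with determinant $1$. We
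also regard it as a subgroup of $\prod_p\Gamma_p$.

\begin{lemma}\label{lem:two}
We have $\Gamma_2^+\subset\Sigma$. If $|A^+|$ is odd, then $\Sigma_2=\Gamma_2$.
\end{lemma}
\begin{proof}
Let $I$ be the image of $\phi(R^-)$ in $N/N^0$. For the dot product, the dual of
$T+N^0$ is $\phi(R^-)+N^0$. So the image of $T$ in $N/N^0$ is $I^\perp$. If $I=0$,
then $T$ contains vectors $t_1,t_2$ with $\gen{t_1,t_2}$ odd, and
Lemma~\ref{lem:binary} gives $\Sigma_2=\Gamma_2$. By~\eqref{eq:two}, this applies
when $|A^+|$ is odd.

Suppose that $I\ne0$. Let $R^{(2)}$ be the overlattice of $R$ with
$R^{(2)}/R=A^+[2]$. It is even and lies in $R^-$, so its image in $I$ contains at
most one non-zero coset. If there is one, we call it $s$. This is the case for
No.~152, where $|A^+[2]|=4>|Q|$. Otherwise we take for $s$ any non-zero element of
$I$, which is even by Lemma~\ref{lem:even}. The even unimodular lattice
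$N^e:=N^0\cup s$ contains $T$, and $R^e:=\phi^{-1}(N^e)$ contains $R^{(2)}$.

If $\ell_2(R^e)\le10-n$, then $T_2$ with the dot product has an even unimodular
summand of rank $2$. Lemma~\ref{lem:binary} with $k=1$ then gives
$\Gamma_2^+\subset\Sigma_2$. This applies when $A^+$ has no element of order $4$,
because then $\ell_2(R^{(2)})=\ell_2(R^+)\le10-n$. The realized rows in which $A^+$
has an element of order $4$ are the following.
$$
\begin{array}{c|cccc}
\text{No.}&70&104&120&135\\ \hline
R^{(2)}&A_1+D_6&D_8&A_1+E_7&D_8
\end{array}
$$
$$
\begin{array}{c|ccccc}
\text{No.}&101&152&157&161&166\\ \hline
R^{(2)}&2A_1+D_6&A_1+D_8&2A_1+E_7&A_1+A_2+D_6&A_1+D_8
\end{array}
$$
In the first four rows, $\ell_2(R^{(2)})=10-n$. In the last five, $R^{(2)}$ has no
proper overlattice of odd index, and the $2$-part of its discriminant group is
$(\Z/2\Z)^{12-n}$. So it remains to treat these five rows when $R^e=R^{(2)}$.

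In that case $T_2\cong W(4)$ for the form $\gen{\ ,\ }$, where $W$ is unimodular of
rank at least $3$. Such a lattice $W$ has an even summand of rank $2$. Hence
$(1,5)\in\Sigma_2$ by Lemma~\ref{lem:binary}.

Next, some $r\in\Phi$ spans an orthogonal summand $A_1$ of $R^e$. Put $v:=\phi(r)$.
Since $x\cdot r$ is even for $x\in R^0\subset R^e$, the reflection $s_v$ is a
symmetry by~\eqref{eq:M}. Since $N^e$ is even and unimodular, there is $y\in T$ with
$(v+y)/2\in N^e$, and $y\cdot y\equiv2\bmod8$. The isometry $s_ys_v$ moves the vector
$(\pi^*a+d)/2$ of $H$ by
$$
\frac12\Bigl((d\cdot v)\,v-\frac{2\,d\cdot y}{y\cdot y}\,y\Bigr).
$$
This lies in $N^e\otimes\Z_2\subset H_2$, because $d\cdot v\equiv d\cdot y\bmod2$. So
$s_ys_v$ is an extension of our symmetry to $H_2$, and
$\theta(s_ys_v)=(1,-2\,y\cdot y)=(1,-1)$. In the five rows we have
$\Sigma_p=\Gamma_p$ for all odd $p$, by Lemma~\ref{lem:odd}. As $-1$ and $5$ generate
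$\Z_2^\times$ modulo squares, we obtain $\Gamma_2^+\subset\Sigma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Sigma}]
If $\Sigma_p=\Gamma_p$ for all odd $p$, then $\Gamma_2^+$ and $\delta$ supply the
factor $\Gamma_2$. Otherwise Lemma~\ref{lem:odd} leaves a single odd prime $p$. Except
for No.~154, the order of $A^+$ is then odd, so $\Sigma_2=\Gamma_2$. The factor
$\Gamma_p$ is generated by $(-1,1)$ and an element of non-square spinor norm, and we
are done. For No.~154, we must generate $(\Gamma_2/\Gamma_2^+)\times\Gamma_3$, which
has order $8$. The element $\delta$ and the two elements given by
Lemma~\ref{lem:odd} are independent in this group.
\end{proof}

\section{Deformations and homeomorphisms}\label{sec:geom}
\subsection{Periods}
We use the Torelli theorems and the surjectivity of the period map for $K3$
surfaces~\cite[Chapter~VIII]{BHPV}.

\begin{proposition}\label{prop:def}
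Strongly equivalent RDP-Enriques surfaces are deformation equivalent.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:ext} and Section~\ref{subsec:adm}, we can identify $H'$ with $H$
compatibly with $\ve$, $\Pt$, the positive cones and the orientations. Then the
periods of $X$ and $X'$ lie in the same connected component $\Omega$ of
$$
\{[\omega]\in\mathbb P(T\otimes\C)\mid\gen{\omega,\omega}=0,\ \gen{\omega,\bar\omega}>0\}.
$$
Let $\Omega^\circ$ be the set of points of $\Omega$ with $\omega^\perp\cap H=\Mb$. It
is the complement of countably many hyperplane sections in a connected complex
manifold of dimension $10-n\ge1$. Hence it is dense and connected.

Restrict the Kuranishi family of $X$ to a small neighborhood of its period in
$\Omega$. The involution acts on every fiber, and it stays free. The curves of $\Pt$
deform along, since their classes stay algebraic and $H^1(X,\OO_X(C))=0$ for a smooth
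rational curve $C$. This gives an equisingular family, which we call the local family
of $(Y,\rho)$. Moving in the two local families, we can assume that both periods lie
in $\Omega^\circ$. Then $X$ and $X'$ have Picard number $10+n$.

We claim that $Y$ and $Y'$ have a common ample class. Put $F:=\PP_Y\cap R^\perp$.
Suppose that a smooth rational curve on $Y$ outside $\Phi$ is orthogonal to a point of
$F$. Together with $\Phi$ it forms an ADE-configuration of rank $n+1$, so $X$ has
Picard number at least $11+n$, a contradiction. Now $F$ is connected and meets the nef
cone of $Y$. Hence $F$ lies in the nef cone, and near any point of $F$ the nef cone is
defined by the inequalities $x\cdot C_i\ge0$. The same holds for $Y'$, and the claim
follows. Let $a$ be a common ample class.

For $\omega\in\Omega^\circ$, there is a unique marked $K3$ surface $X_\omega$ with
period $\omega$ on which $\pi^*a$ is ample. It has the same Picard lattice and nef
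cone as $X$. So $\Pt$ consists of classes of smooth rational curves on $X_\omega$. The
isometry $\ve$ is induced by an involution of $X_\omega$, which is free by Nikulin's
criterion~\cite[Proposition~4.1]{S}. We obtain an RDP-Enriques surface $Y_\omega$. By
the uniqueness of the marked surfaces, the local family of $Y_\omega$ has the fiber
$Y_{\omega_1}$ at all nearby $\omega_1\in\Omega^\circ$. Thus the deformation class of
$Y_\omega$ is locally constant on $\Omega^\circ$, and hence constant. Both given
surfaces are of the form $Y_\omega$.
\end{proof}

\subsection{Topological invariance}
\begin{proposition}\label{prop:top}
If $\Yb$ and $\Yb'$ are homeomorphic, then $(Y,\rho)$ and $(Y',\rho')$ are strongly
equivalent.
\end{proposition}
\begin{proof}
Let $f$ be a homeomorphism. The germ of $\Yb$ at a singular point $y$ is $\C^2/F_y$,
where $F_y\subset\mathrm{SU}(2)$ is the local fundamental group. So $f$ preserves the
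singular points. It lifts to a germ of homeomorphism of $(\C^2,0)$ that is equivariant
for an isomorphism $\alpha\colon F_y\to F_{f(y)}$.

Let $g\in F_y\setminus\{1\}$ have eigenvalues $e^{\pm i\vartheta}$, and let $\alpha(g)$
have eigenvalues $e^{\pm i\vartheta'}$. The $G$-signature formula holds for locally
linear semifree actions of finite groups~\cite[Theorem~14B.2]{W}. We apply it to
$\gen g$ acting on $\C^2\cup\{\infty\}$, once with each of the two linear charts at
$0$. Comparing the contributions of $0$, we find
$$
\cot^2(\vartheta/2)=\pm\cot^2(\vartheta'/2),
$$
where the sign is $+$ if $f$ preserves the orientation and $-$ otherwise.

Suppose that $f$ reverses the orientation. Then $g=-1$ for all such $g$, so all the
singular points are nodes. Since $\Yb$ has signature $8-n$, we have $n=8$. There are
two strong equivalence classes of type $8A_1$, Nos.~87 and~88. They are distinguished
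by the order $2|A^+|$ of $H_1(Y^\circ,\Z)$, which is $16$ and $32$, respectively (see
Lemma~\ref{lem:ab}).

Suppose that $f$ preserves the orientation. Then $\alpha$ preserves traces, so it is
induced by a linear isomorphism of $\C^2$. The resulting isomorphism of singularities
lifts to the minimal resolutions. It therefore gives an isomorphism of Dynkin
diagrams that acts on the first homology of the links as $f$ does.

Let $\Xb$ be the contraction of $\Pt$. It is the universal cover of $\Yb$, so $f$ lifts
to an equivariant homeomorphism $\Xb\to\Xb'$. The sum of the groups
$H_2(\Xb,\Xb\setminus\{x\})$ over the singular points $x$ is the sum of the first
homology groups of the links, that is, $\Rt^\vee/\Rt$. From the exact sequence
$0\to\Rt\to H_2(X)\to H_2(\Xb)\to0$, we obtain
$$
H\cong H_2(X)\cong\Rt^\vee\times_{\Rt^\vee/\Rt}H_2(\Xb).
$$
The form of $H$ is the sum of the form of $\Rt^\vee$ and the intersection form of the
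rational homology manifold $\Xb$. Hence the isomorphisms of diagrams and the lift of
$f$ combine to an isometry $H\to H'$ that commutes with the involutions and takes $\Rt$
to $\Rt'$. Up to sign, its restriction to $\Mb$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:def} gives (i)$\Rightarrow$(ii). Ehresmann's theorem for a
relative normal crossing divisor gives (ii)$\Rightarrow$(iii), and
(iii)$\Rightarrow$(iv) is clear. Proposition~\ref{prop:top} gives
(iv)$\Rightarrow$(i). The number of classes is then given by~\cite[Theorem~1.7]{S}.
\end{proof}

\section{Fundamental groups}\label{sec:pi}
\subsection{Abelian coverings}
We define $\lambda\colon A^-\to\Z/2\Z$ by $\pi_*\phi(x)=\lambda(x)K_Y$ in $H^2(Y,\Z)$.
Beauville~\cite[Corollary~5.5]{B} showed that the kernel of
$\pi_*\colon N/N^0\to\{0,K_Y\}$ is generated by the odd coset. By
Lemma~\ref{lem:even}, we have
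$$
Q=\ker\lambda\qquad\text{except possibly for No.~152.}
$$

\begin{lemma}\label{lem:ab}
We have $\Hom(G,\Q/\Z)=J$, and $\Hom(\Pi,\Q/\Z)$ is an extension of $A^+$ by
$\Hom(\Pi/G,\Q/\Z)$. For $t\in\Pi\setminus G$ and $x\in A^-$, we have
$x(t^2)=\lambda(x)/2$. This condition and the action of $\ve$ on $J$ determine
$\Pi/[G,G]$.
\end{lemma}
\begin{proof}
The components of the removed divisors are simply connected and negative-definite.
Hence $b_1(X^\circ)=0$ and $H^2(X^\circ,\Z)=H/\Rt$, so that $H^1(X^\circ,\Q/\Z)=J$. In the
same way, $H^1(Y^\circ,\Q/\Z)$ is the torsion subgroup of $H^2(Y,\Z)/R$, and $K_Y$
corresponds to the non-trivial character of $\Pi/G$. The map $\pi_*$ is dual to the
transfer $\Pi\to G/[G,G]$, which takes $t$ to $t^2$. This proves the formula. The
extension $\Pi/[G,G]$ is determined by the class of $t^2$ modulo the image of $1+\ve$,
and this image is the annihilator of $A^-$.
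\end{proof}

In particular, a non-zero $x\in A^+[2]$ extends to a character of $\Pi$ of order $2$ if
$\lambda(x)=0$, and of order $4$ otherwise. On a local group $F_y$, this character is
the component of $x$ at $y$. So the singularities of the associated cyclic covering
can be read off from $x$. The same holds for any $x\in A^+$.

For $x\in R^+\cap R^0$, we put $z(x):=\gamma\phi(x)-x\in L/2L$. It depends only on
$x\bmod R$.

\begin{lemma}\label{lem:z}
The vector $z=z(x)$ lies in the orthogonal complement $R^\natural$ of the image of $R$
in $L/2L$, which has dimension $10-n+\dim A^+[2]$. We have $q(z)+z\cdot x\equiv0\bmod2$.
If $x\notin R$ is a root, then $z\ne x-x'\bmod2L$ for every root $x'\in x+R$.
\end{lemma}
\begin{proof}
The kernel of $R/2R\to L/2L$ is isomorphic to $A^+[2]$, which gives the dimension. The
first two conditions on $z$ hold because $\gamma\phi$ preserves $q$ and is the natural
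map on $R$. If the last one failed, then $(\pi^*x'+\phi(x))/2$ would
contradict~\eqref{eq:roots}.
\end{proof}

\subsection{Infinite groups}\label{subsec:infinite}
The orbifold Euler number of $\Yb$ is
$$
e:=12-\sum_y\Bigl(n_y+1-\frac1{|F_y|}\Bigr),
$$
where $n_y$ is the number of curves over $y$. By Campana~\cite{C}, either $G$ is finite,
or $\Xb$ has a finite covering by a torus that is unramified over $X^\circ$. In the
second case $e=0$. Among the realized rows, $e=0$ holds only for Nos.~87 and~88 (type
$8A_1$) and No.~152 (type $3A_1+2A_3$). Each of these rows is a single class. By
Theorem~\ref{thm:main}, it suffices to give one example in each. Put
$$
\Lambda_0:=\Z[i]^2,\qquad\Lambda_1:=\Lambda_0+\Z\,(i/2,i/2),
$$
$$
\kappa(z,w):=(-w,z),\qquad g(z,w):=\Bigl(z+\frac{1+i}2,\,-w+\frac12\Bigr),
$$
and consider the groups of affine transformations of $\C^2$
$$
\Pi_{87}:=\gen{\Lambda_1,-1,g},\qquad\Pi_{88}:=\gen{\Lambda_0,-1,g},\qquad
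\Pi_{152}:=\gen{\Lambda_1,\kappa,g}.
$$
They act on the tori $\C^2/\Lambda_j$ through $\Cy_2^2$, $\Cy_2^2$ and $\Di_8$. The maps
$g$, $-g$ and $\kappa g$ shift $z$, $w$ and $z+w$ by $(1+i)/2$, $-1/2$ and $i/2$,
respectively. These shifts are not values of the same linear forms on $\Lambda_1$. So
the elements of determinant $-1$ have no fixed points on the tori. The quotients by the
subgroups of determinant $1$ are Kummer surfaces with singularities $16A_1$, $16A_1$ and
$6A_1+4A_3$. Hence the full quotients are RDP-Enriques surfaces of the required types,
with fundamental groups $\Pi_{87}$, $\Pi_{88}$ and $\Pi_{152}$. The first two groups have
abelianizations of order $16$ and $32$, which identifies their rows. The third has a
different point group, so the three groups are distinct. This proves
Theorem~\ref{thm:pi}\,(1).

\subsection{Finite groups}
From now on $\Pi$ is finite. The universal cover of $Y^\circ$ extends to a finite covering
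$\Zb\to\Yb$, where $\Zb$ is a $K3$ surface with at most rational double points. Comparing
orbifold Euler numbers, we get
\begin{equation}\label{eq:bound}
|G|\le12/e,\quad\text{with equality if and only if $\Zb$ is smooth.}
\end{equation}
We will use two operations. Passing to a subconfiguration of $\Phi$ replaces $\Pi$ by a
quotient. If a subgroup $\Pi_1\subset\Pi$ is not contained in $G$, then $\Zb/\Pi_1$ is an
RDP-Enriques surface whose smooth locus has fundamental group $\Pi_1$.

Let $Z$ be the minimal resolution of $\Zb$. Then $Z/\Pi$ is a crepant partial resolution
of $\Yb$, so it is the contraction of a subconfiguration of $\Phi$. We call this
subconfiguration the \emph{core}; it has the same groups $\Pi$ and $G$ as $\Phi$.
Xiao~\cite[Theorem~3 and Table~2]{X} listed all pairs consisting of a finite symplectic
group $G$ of a $K3$ surface $Z$ and the singularities of $Z/G$. In our situation these
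singularities are twice a type realized in~\cite[Table~1.1]{S}. The non-trivial entries of
this form are those of Table~\ref{table:core}; in each of them $|G|=12/e$.

\begin{table}[ht]
$$
\begin{array}{ll|ll|ll}
\text{core}&G&\text{core}&G&\text{core}&G\\ \hline
4A_1&\Cy_2&7A_1&\Cy_2^3&5A_1+A_3&\Di_8\times\Cy_2\\
3A_2&\Cy_3&2A_1+2A_3&\Cy_4\times\Cy_2&A_1+2D_4&\Qu_8\times\Cy_2\\
6A_1&\Cy_2^2&4A_2&\Cy_3^2&2A_1+A_2+A_5&\mathfrak A_4\times\Cy_2\\
A_1+2A_3&\Cy_4&3A_3&\Cy_4^2&2A_1+A_3+D_4&\text{order }32\\
2A_4&\Cy_5&4A_1+A_4&\Di_{10}&A_1+A_2+2A_3&\Cy_3^2\rtimes\Cy_4\\
A_1+A_2+A_5&\Cy_6&2A_1+3A_2&\mathfrak A_4&3A_2+A_3&\Cy_4^2\rtimes\Cy_3
\end{array}
$$
\caption{Possible cores (the group of order $32$ is non-abelian)}\label{table:core}
\end{table}

We first treat two abelian cases that are needed later. Coordinates $e_i$ are the usual
ones for $D_m$, with $D_2=2A_1$ and $D_3=A_3$.

\subsubsection{Nos.~$48$ and $49$}\label{sss:7}
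The primitive closure of $14A_1$ in $H$ has $\ell_2=14-2\dim J\le8$. So $G=\Cy_2^3$
by~\eqref{eq:bound}. The table gives $(|A^+|,|Q|)=(4,2)$ for No.~48 and $(8,4)$ for No.~49.
Thus $\ve$ is a transvection in the first case and trivial in the second, and
$\lambda\ne0$ in both. By Lemma~\ref{lem:ab}, the groups $\Pi$ are $\Cy_2^2\rtimes\Cy_4$
and $\Cy_4\times\Cy_2^2$.

\subsubsection{No.~$177$}\label{sss:177}
Here $R=3D_3\subset D_9=R^+$. Elements of order $4$ of $R^\vee/R$ have non-integral square,
so $A^-=A^+\cong(\Z/2\Z)^2$. If $|Q|=2$, then $|J|\le8$. Let $|Q|=4$. The space
$R^\natural$ has the basis $2e_1$, $e_1+\dots+e_6$, $e_4+\dots+e_9$, which comes from $R^+$.
By~\eqref{eq:J} and Lemma~\ref{lem:z}, we have $|J|=16$, so $G=\Cy_4^2$. Since
$A^\pm=J[2]$, we have $\ve=1+2m$ with $m$ and $m+1$ invertible modulo $2$. Thus
$m\equiv\zeta\bmod2$ for a suitable identification $G\cong\OO$. As $\lambda=0$, we obtain
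$\Pi=\OO\rtimes\gen{\sqrt{-3}}$.

\subsection{Non-abelian cores}
We show that each of the eight types with non-abelian $G$ in Table~\ref{table:core} is
always its own core, and we compute $\Pi$.

\subsubsection{No.~$91$}
We have $|A^+|=2$ and $Q=0$. So there is a cyclic covering of degree $4$ by a $K3$ surface
with $4A_4$, and the four points are permuted cyclically. The square of a generator is a
symplectic involution, whose anti-invariant lattice is $E_8(2)$~\cite[\S5]{Mo}. The
differences of the exchanged curves span a sublattice $(2A_4)(2)$ of index $5$. So the span
of the sixteen curves is not primitive at $5$, and $5$ divides $|\Pi|$.
By~\eqref{eq:bound}, $G=\Di_{10}$. Since $\Pi$ maps onto $\Cy_4$, it is $\Cy_5\rtimes\Cy_4$.

\subsubsection{Nos.~$98$ and $154$}
For No.~98, the group $A^+=\Z/3\Z$ gives a triple covering by an RDP-Enriques surface of
type $6A_1$. The covering group preserves no set of four nodes. This excludes No.~25, where
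$A^+$ is generated by the half-sum of one such set. So the covering belongs to No.~26, and
its fundamental group has order at least $8$. Hence $|\Pi|=24$ and $G=\mathfrak A_4$. Since
$\Pi$ maps onto $\Cy_3$, it is $\mathfrak A_4\times\Cy_2$.

No.~154 contains the subconfiguration $2A_1+3A_2$, and has $A^+=\Z/6\Z$ and $Q=0$. So $\Pi$
maps onto $\mathfrak A_4$ and onto $\Cy_4$, and therefore onto their product. This map is an
isomorphism by~\eqref{eq:bound}.

\subsubsection{No.~$161$}
We have $J=A^+=\Z/4\Z$ and $Q=0$. So there is a cyclic covering of degree $8$ by a $K3$
surface with $8A_2$. This root lattice is not primitive, because $16+8>22$. Hence $12$
divides $|G|$. The only such group in Table~\ref{table:core} with abelianization $\Cy_4$ is
$\Cy_3^2\rtimes\Cy_4$. Therefore $\Pi=\Cy_3^2\rtimes\Cy_8$.

\subsubsection{No.~$173$}
The group $A^+=\Z/3\Z$ gives a triple covering of type $3A_3$. The covering group permutes
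the three non-zero elements of its group $A^-$ cyclically, so its $\lambda$ vanishes. By
Section~\ref{sss:177}, $\Pi$ is an extension of $\Cy_6$ by $\OO$. An element of order $3$
acts non-trivially modulo $2$, so we can identify it with $\zeta$. The involution of $\Cy_6$
commutes with $\zeta$ and has the form $1+2m$ of Section~\ref{sss:177}. So it is
$\pm\sqrt{-3}$, and the two signs are exchanged by conjugation of $\OO$. The extension splits
because $\zeta-1$ is invertible.

\subsubsection{Nos.~$90$ and $170$}\label{sss:32}
For No.~90, let $a_1,\dots,a_5$ be the roots of the five nodes, numbered so that
$x:=(a_1+\dots+a_4)/2\in R^+$. They span $R^\natural$. If $x\in R^0$, then $z(x)$ is a sum of
some of the $a_i$, and the condition $q(z)+z\cdot x\equiv0$ says that $a_5$ does not occur.
Subtracting this sum from $x$ gives a root, contrary to Lemma~\ref{lem:z}. Therefore
$\lambda(x)=1$, and the generator of $Q=\Z/2\Z$ is supported on two nodes and on $A_3$. It
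defines a double covering of type $7A_1$. By Section~\ref{sss:7}, we get $|\Pi|=32$, so
$G=\Di_8\times\Cy_2$.

For No.~170, we compare $\Xb$ with Xiao's quotient by $\Qu_8\times\Cy_2$, which also has the
singularities $2A_1+4D_4$. Both have $|J|=8$. For $\Xb$, this follows from
$|J|\le|A^+||Q|=8$ and $10-2\dim J\le4$. A non-zero element of $J$ is the half-sum of at most
ten disjoint curves, hence of exactly eight~\cite[Lemma~3]{N1}. So it is supported either on
the four $D_4$, or on three $D_4$ and both nodes. The projection of $J$ to the discriminant
group of each $D_4$ has a non-zero kernel, and there are at most four elements of the second
kind. Hence each of these four elements generates one of the kernels, and the projections are
surjective. By triality, $J$ is unique up to automorphisms of the Dynkin diagram.

The orthogonal complement of the curves is $2$-elementary of signature $(3,1)$. It is unique in
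its genus, and all automorphisms of its discriminant form lift to
isometries~\cite[Theorems~3.6.2 and~3.6.3]{N3}. So an isometry of the two $K3$ lattices matches
the two configurations. The period domain of a lattice of signature $(3,1)$ is connected.
Therefore the two $K3$ surfaces with their configurations are deformation equivalent through
possibly non-projective surfaces. (Argue as in Proposition~\ref{prop:def}, or
use~\cite[Theorem~2.10]{N2} as in~\cite[Lemma~1.9]{KZ}.) We conclude that $G=\Qu_8\times\Cy_2$.

In both rows, some $x\in A^+$ with $\lambda(x)=1$ gives a cyclic covering of degree $4$ by a
$K3$ surface with $4A_1+4A_3$. By Table~\ref{table:core}, $\Pi$ is an extension of $\Cy_4$ by
$V=\Cy_4\times\Cy_2$. Let $t$ lift a generator of $\Cy_4$. Since $G=\gen{V,t^2}$ is not abelian,
$t$ acts on $V$ with order $4$. The elements of order $4$ of $\mathrm{Aut}(V)\cong\Di_8$ are
conjugate, so we can assume that the action is $a\mapsto ab$, $b\mapsto a^2b$. Then $t^2$
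inverts $V$, and the invariant element $t^4$ is $1$ or $a^2$. These two values give
$G=\Di_8\times\Cy_2$ and $G=\Qu_8\times\Cy_2$, respectively. So $\Pi=P_{32}^+$ for No.~90 and
$\Pi=P^-_{32}$ for No.~170.

\subsubsection{No.~$156$}
Here $R=D_2+D_3+D_4\subset D_9$, with the coordinates in this order. The non-zero elements of
$A^+$ are represented by $x_1:=e_1+e_6$, $x_2:=e_3+e_6$ and $x_3:=e_1+e_3$. Deleting the central
curve of $D_4$ gives No.~90, in which $x_1$ becomes the half-sum of four nodes. So
$\lambda(x_1)=1$, and $Q=\Z/2\Z$ is generated by $x_2$ or by $x_3$.

We claim that each choice gives at most one class. The space $R^\natural$ has the basis
$u_1:=2e_3$, $u_2:=e_1+e_2$, $u_3:=e_6+\dots+e_9$. By Lemma~\ref{lem:z}, we have
$z(x_2)\in u_2+u_3+\gen{u_1}$ in the first case, and $z(x_3)\in u_3+\gen{u_1,u_2}$ in the second.
We are free to change the sign of $\phi$ on any component of $R$. Doing so on $D_3$ adds $u_1$ to
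$z$, and doing so on $\Z u_2$ adds $u_2$ to $z(x_3)$. Since $z$ determines $\Mb$ by~\eqref{eq:M},
the claim follows. The row has two classes, so both choices occur.

The double covering defined by $Q$ belongs to No.~90 in the first case and to No.~170 in the
second. So $|\Pi|=64$ and $\Zb$ is smooth. The covering of degree $4$ defined by $x_1$ has the
singularities $6A_3$. Hence $\Pi$ is an extension of $\Cy_4$ by $V=\Cy_4^2$. Let $t$ lift a
generator, and let $m$ be its action on $V$. Since the abelianization of $\Pi$ has order $8$, the
group $V/(m-1)V$ has order $2$. So $m$ is a non-trivial unipotent element modulo $2$, the module
$V$ has a basis $a$, $b=ma$, and either $m^2=-1$ or $m^2=2m+1$.

If $m^2=-1$, then all elements of $G\setminus V$ have the same square. This is impossible, since
$G\setminus V$ contains an involution from a node and an element of order $4$ from a point $D_4$.
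Thus $m^2=2m+1$, and the invariant element $t^4$ is $1$ or $a^2b^2$. As $1+m+m^2+m^3=0$, all
elements of $\Pi\setminus G$ have the same fourth power. Looking at the subgroup $P^\pm_{32}$, we
find $\Pi=P^+_{64}$ in the first case and $\Pi=P_{64}^-$ in the second.

\begin{proof}[Proof of Theorem~\ref{thm:pi}\,{\rm (2)}]
The non-abelian cores have rank $8$ or $9$. It remains to consider the types of rank $9$ outside
Table~\ref{table:core} that contain one of rank $8$. Apart from No.~152, these are Nos.~155
and~158, which contain $4A_1+A_4$, No.~164, which contains $2A_1+3A_2$, and No.~153, which
contains $5A_1+A_3$. In each case $G$ has a non-abelian quotient, and no other non-abelian core
type is a subconfiguration. So the core is of the type just named.
\end{proof}

\subsection{Complete list of groups}
\begin{lemma}\label{lem:twist}
Suppose that $Q=A^-$, and that $R^-$ has a primitive embedding into $L_{10}$. For every subgroup
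$Q'\subset Q$ of index $2$, there is an RDP-Enriques surface with the same $R$, $A^+$ and $A^-$,
and with $Q'$ in place of $Q$.
\end{lemma}
\begin{proof}
Write $Q'=R'/R$, and define $\Mb'\subset\Mb$ by the condition $x\in R'$ in~\eqref{eq:M}. Since
$2R^-\subset R'$, the lattice $\Mb'$ still contains $\phi(R^-)$. By~\cite[Theorem~4.16 and
Remark~4.19]{S}, a lattice between $M$ and $\Mb$ is realized by an RDP-Enriques surface as soon as
it embeds primitively into the $K3$ lattice.

Embed $R^-$ primitively into the first summand of $L_{10}\oplus U$. Choose $u\in L_{10}$ with
$R'=\{x\in R^-\mid x\cdot u\in2\Z\}$, and a primitive $w\in U$ such that $u+w$ is isotropic. The
vectors having even product with $u+w$ form a lattice $S\cong L_{10}\oplus U(2)$, whose dual is
obtained from $L_{10}\oplus U$ by adjoining $(u+w)/2$. So $R\otimes\Q$ meets $S$ in $R'$ and
$S^\vee$ in $R^-$. Thus $R'/2R^-$ is a subspace of $S/2S^\vee$, and $\gamma\phi$ embeds it
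isometrically into $L/2L$. By Witt's theorem, this embedding extends to an isometry
$\gamma'\colon S/2S^\vee\to L/2L$. Formula~\eqref{eq:H}, with $S$ and $\gamma'$ in place of $N^0$
and $\gamma$, defines an even unimodular lattice of signature $(3,19)$ that contains $\Mb'$
primitively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pi}\,{\rm (3)}]
In the remaining classes $G$ is abelian, and Lemma~\ref{lem:ab} gives the description of $\Pi$.
To find the groups that occur, we can assume that $\Phi$ is its own core. If $|G|\le6$ or
$G=\Cy_4\times\Cy_2$, then $\Pi$ is in the stated list, because it contains $G$ with index $2$. The
cases $G=\Cy_2^3$ and $G=\Cy_4^2$ were settled in Sections~\ref{sss:7} and~\ref{sss:177}. The case
$G=\Cy_3^2$ arises exactly for No.~125 and for No.~124 with $Q\ne0$, which give
$\Cy_6\times\Cy_3$ and $\mathfrak S_3\times\Cy_3$.

It remains to realize the groups of order at most $16$. By Lemma~\ref{lem:ab}, \eqref{eq:J}
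and~\eqref{eq:bound}, the following classes give the indicated groups.
$$
\begin{array}{ccl|ccl|ccl}
\text{No.}&|Q|&\Pi&\text{No.}&|Q|&\Pi&\text{No.}&|Q|&\Pi\\ \hline
1&1&\Cy_2&70&1&\Cy_8&136&5&\Di_{10}\\
8&1&\Cy_4&70&2&\Cy_4\times\Cy_2&114&1&\Cy_{12}\\
8&2&\Cy_2^2&26&4&\Cy_2^3&114&2&\Cy_6\times\Cy_2\\
40&1&\Cy_6&69&4&\Di_8&113&3&\Cy_3\rtimes\Cy_4\\
39&3&\mathfrak S_3&137&1&\Cy_{10}&113&6&\Di_{12}
\end{array}
$$

No.~104 with $|Q|=4$ has $J=A^+\cong\Z/4\Z\times\Z/2\Z$, $Q=A^-$ and $R^-=D_8$. No.~103 with
$|Q|=8$ has $J=A^-=Q\cong\Z/4\Z\times\Z/2\Z$ and $R^-=E_8$. By Lemma~\ref{lem:twist}, every
$\lambda$ occurs in both situations. The first gives $\Cy_4\times\Cy_2^2$, $\Cy_4^2$ and
$\Cy_8\times\Cy_2$. The second gives $\Di_8\times\Cy_2$, $\Qu_8\times\Cy_2$ and
$\Cy_4\rtimes\Cy_4$. The group $\Cy_2^2\rtimes\Cy_4$ occurs for No.~48. Passing to subgroups not
contained in $G$, we obtain $\Qu_8\subset\Qu_8\times\Cy_2$ and the modular group
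$\gen{t,b}\subset P_{32}^-$ of order $16$.

Finally, take No.~177 with $|Q|=4$, and delete from $\Phi$ the middle curve of one $A_3$. This
divides $\OO\rtimes\gen{\sqrt{-3}}$ by the involution $2u$ of a local group $\gen u\cong\Cy_4$.
The quotient is non-abelian of order $16$, its abelianization is $\Cy_2^3$, and $\zeta^{-1}u$ is a
central element of order $4$. So it is the central product $\Cy_4\circ\Di_8$. This is the last of
the nine groups of order $16$ that contain $\Cy_4\times\Cy_2$.
\end{proof}

\end{document}
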